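\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\EGL}{\mathcal E_{\mathrm{GL}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\begin{document}

\title[Global Minimality of the Centered Vortex]
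{On the One-Vortex Ground State of a Rotating Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a planar Bose--Einstein condensate in a rotating harmonic trap, in the Thomas--Fermi regime. We prove that its ground state is rotationally symmetric until the speed comes close to the threshold for a second vortex. It is the vortex-free state below one critical speed and the centered degree-one vortex above it. This determines the first critical speed exactly and shows that the angular momentum jumps there from $0$ to $1$. The main step is to move the zero of a minimizer to the center and multiply by a quotient of two Thomas--Fermi profiles. The remainder of this operation controls the position of the zero. The recentered map is compared with the whole-plane vortex through Fourier modes and a Picone identity.
\end{abstract}

\maketitle

\section{Introduction}

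A Bose--Einstein condensate responds to rotation by forming quantized vortices. In the experiments of \cite{MCWD,CMD}, a single vortex appears at the center of the cloud once the trap turns fast enough, and the angular momentum per particle jumps by about one unit. The standard model is the Gross--Pitaevskii energy, which Lieb--Seiringer derived from the many-body problem \cite{LS}. The book \cite{Aftalion} and the review \cite{Fetter} describe the theory.

We work with the harmonic trap in two dimensions. Put $x^\perp=(-x_2,x_1)$ and $j(u)=\operatorname{Im}(\bar u\nabla u)$, and let
\[
 \Hcal:=\{u\in H^1(\R^2;\C):|x|u\in L^2\},\qquad
 \Acal:=\{u\in\Hcal:\|u\|_{L^2}=1\}.
\]
For $\eps>0$ and $0\le\Omega<1/\eps$, a ground state is a minimizer in $\Acal$ of
\[
 E_\Omega(u):=\int_{\R^2}\Bigl(\frac12|\nabla u|^2+\frac{|x|^2}{2\eps^2}|u|^2
 +\frac{1}{4\eps^2}|u|^4-\Omega\,x^\perp\cdot j(u)\Bigr)\dd x .
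\]
Ground states exist and are smooth. The Thomas--Fermi regime is the limit $\eps\to0$, in which $|u|^2$ approaches the positive part of
\[
 a(x):=a_0-|x|^2,\qquad a_0:=\sqrt{2/\pi}.
\]
For $n\in\{0,1\}$, the energy $E_0$ has a unique minimizer $u_n=f_n(r)e^{in\theta}$ with $f_n\ge0$ among the maps of this form in $\Acal$; see \cite{Seiringer}. The map $u_n$ is smooth, and $f_n>0$ for $r>0$. We write
\[
 \Ecal_n:=E_0(u_n),\qquad \Omega_c:=\Ecal_1-\Ecal_0,\qquad L:=|\log\eps|.
\]
Then $E_\Omega(u_n)=\Ecal_n-n\Omega$, so the two symmetric states have equal energy at $\Omega=\Omega_c$.

In the physics literature, $\Omega_c$ is taken to be the speed at which the first vortex appears, and $u_1$ is taken to be the ground state just above it \cite{DS,Fetter}. The symmetry of the trap does not justify this. Seiringer proved that ground states break the rotational symmetry when the interaction is strong enough at a fixed speed \cite{Seiringer}. One has to exclude a ground state with a slightly displaced vortex, a continuous entry of the vortex from the edge, and further vortices in the region of low density.

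The closest results are due to Ignat--Millot and Aftalion--Jerrard--Royo-Letelier. Let $\Omega_d=\frac2{a_0}(L+(d-1)\log L)$ and $\gamma>0$. Ignat--Millot proved that, in a fixed compact subset of $\{a>0\}$ containing a neighborhood of the origin, a ground state has no vortex if $\Omega\le\Omega_1-\gamma\log L$, and has exactly $d$ vortices if $\Omega_d+\gamma\log L\le\Omega\le\Omega_{d+1}-\gamma\log L$ \cite{IM1,IM2}. These vortices lie within $O(L^{-1/2})$ of the origin. Their work builds on the analysis of Serfaty for a rotating disk \cite{Serfaty} and on the formal computations of Aftalion--Du \cite{AD}. Aftalion--Jerrard--Royo-Letelier proved that the ground state is exactly $u_0$, up to a phase, if $\Omega\le\Omega_1-C\log L$ for a suitable constant $C$ \cite{AJR}. These results leave a window around $\Omega_1$ whose length tends to infinity. They also do not decide whether a ground state with one vortex is symmetric. As far as we know, both questions have remained open.

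There is related work in other regimes. Koll\'ar--Pego studied the spectral stability of $u_1$ by Evans function computations \cite{KP}. G\'erard--Germain--Thomann studied the corresponding state in the lowest Landau level model \cite{GGT}. Di Fratta--Slastikov recently described vortex lattices near the maximal speed \cite{DiFS}.

Much more is known about the symmetry of a single vortex when there is no trap. Mironescu and Sandier classified the entire local minimizers of the Ginzburg--Landau energy \cite{Mir96,SandierLocal}. Pacard--Rivi\`ere proved uniqueness in the disk for small $\eps$ \cite{PR}. Chen--Liu--Wei--Yang proved that the radial solution in the disk is the minimizer for every $\eps$ \cite{CLWY}, and Ignat--Nguyen extended this to balls in all dimensions \cite{IN}. Symmetry of minimizers has also been proved for the magnetic vortex \cite{Murakami} and for magnetic skyrmions \cite{DMSS}. In a trap the profile tends to zero at infinity, and a centered vortex lowers its energy by moving outward unless the rotation prevents it. These results therefore do not apply.

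Our main result answers both questions for small $\eps$.

\begin{theorem}\label{1-1}
Let $0<\gamma<1$. There are $\eps_0,C>0$ such that, for $0<\eps<\eps_0$ and
\begin{equation}\label{1-2}
 0\le\Omega\le\frac{2}{a_0}\bigl(L+(1-\gamma)\log L\bigr),
\end{equation}
every $u\in\Acal$ satisfies
\[
 E_\Omega(u)\ge\min\{\Ecal_0,\ \Ecal_1-\Omega\}.
\]
Up to a constant phase, the only ground state is $u_0$ if $\Omega<\Omega_c$ and $u_1$ if $\Omega>\Omega_c$. If $\Omega=\Omega_c$, the ground states are exactly $u_0$ and $u_1$, up to a constant phase. Moreover,
\[
 \Bigl|\Omega_c-\frac{2}{a_0}L\Bigr|\le C .
\]
\end{theorem}

By \cite{IM2}, the number $1-\gamma$ in \eqref{1-2} cannot be replaced by one larger than $1$. The theorem has two consequences for a trap at rest.

\begin{corollary}\label{1-3}
For small $\eps$, the map $u_1$ is, up to a constant phase, the unique minimizer of $E_0$ among the maps in $\Acal$ with $\int x^\perp\cdot j(u)\dd x=1$. It is orbitally stable in $\Hcal$, modulo constant phases, for
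\begin{equation}\label{1-4}
 i\partial_t\psi=-\Delta\psi+\eps^{-2}(|x|^2+|\psi|^2)\psi .
\end{equation}
\end{corollary}

One step of the proof uses a quotient multiplier, as in \cite{CLWY}. There a competitor is multiplied by a quotient of two profiles, which preserves its boundary trace and makes the whole-plane vortex available. The remainder is then computed, and Fourier modes and a Picone identity give its sign. That argument uses an ordering of the disk profile and the whole-plane profile, which fails in a trap. We use instead the quotient of the Thomas--Fermi profile and a translate of it.

We first show that a ground state $u$ is either $u_0$, up to a phase, or has exactly one zero $y$ in a large part of the cloud. This step refines the energy expansions of \cite{Serfaty,IM1,IM2} so that they cover the whole range \eqref{1-2}. In the second case $y$ is close to the origin. We take a diffeomorphism $\Phi$ which equals $x+y$ near the origin and the identity outside a disk, and put
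\[
 \tilde u=\Bigl(\frac{A}{A\circ\Phi}\Bigr)^{1/2}u\circ\Phi ,
\]
where $A$ is $a$ up to a small additive constant. The new map vanishes at the origin and agrees with $u$ outside the disk.

Next we compute the remainder, namely the difference of the energies of $u$ and $\tilde u$. To leading order, the trap contributes $-\pi L|y|^2$ and the rotation contributes $2\pi L|y|^2$. Their sum is positive. Every error is small compared with the square of the distance from $u$ to $u_1$, however small that distance is. This is why we obtain exact symmetry and not only an asymptotic statement.

Finally, we divide $\tilde u$ by $u_1$, as in \cite{Mir96,LM}. The only term that can still be negative lives in the core, where it becomes part of the second variation at the whole-plane vortex. There all Fourier modes but the first are nonnegative. A Picone identity handles the first mode, and its null vector, the translation, is excluded because $\tilde u(0)=0$.

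\section{Radial profiles and the energy decomposition}

This section collects the estimates for $f_0$ and $f_1$ and rewrites the energy after division by $u_n$. We need the profiles in three regions: the core, the bulk, and the exterior of the cloud.

From now on $\eps$ is small, $\Omega$ satisfies \eqref{1-2}, and $u$ is a ground state. The positive constants $c,C$ do not depend on $\eps$, $\Omega$, $u$, or the parameter $K$ introduced below. We write $B_t=B_t(0)$, $\nabla^\perp=(-\partial_2,\partial_1)$, and
\[
 R_1:=\sqrt{a_0/2},\qquad R_2:=\sqrt{7a_0/8},\qquad
 \ell(x):=\frac{\eps}{\sqrt{a(x)}},\qquad \ell_0:=\ell(0).
\]
Note that $2/a_0=\pi a_0$. There are Lagrange multipliers $\mu,\mu_n$ such that
\begin{align}
 -\Delta u+2i\Omega\,\partial_\theta u&=\eps^{-2}(\mu-r^2-|u|^2)u,\label{2-1}\\
 \eps^2\Delta f_n&=\bigl(f_n^2-\mu_n+r^2+n\eps^2r^{-2}\bigr)f_n.\label{2-2}
\end{align}
Thus $u_n$ solves \eqref{2-1} with $\nu_n:=\mu_n-2n\Omega\eps^2$ in place of $\mu$.

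The whole-plane vortex is $V=F(r)e^{i\theta}$. Here $F$ is the unique nonnegative solution of
\begin{equation}\label{2-3}
 F''+\frac{F'}r-\frac{F}{r^2}+(1-F^2)F=0,\qquad F(0)=0,\quad F(\infty)=1 .
\end{equation}
It satisfies $F'>0$ on $[0,\infty)$ and $1-F=O(r^{-2})$ at infinity \cite{HH}.

We begin with a rough bound, which locates the three multipliers.

\begin{lemma}\label{2-4}
We have $\int|\nabla u|^2\le CL^2$ and $|\mu-a_0|+|\mu_n-a_0|\le C\eps L$.
\end{lemma}

\begin{proof}
Put $T(v)=\int\bigl((|v|^2-a^+)^2+2a^-|v|^2\bigr)$. On $\Acal$, the two potential terms of $E_\Omega$ add up to $T/(4\eps^2)$ plus a constant. The map
\[
 \min\{\sqrt{a^+},a^+/\sqrt\eps\}\,\min\{r/\eps,1\}^n e^{in\theta}
\]
has mass $1+O(\eps^2)$. After normalization, its Dirichlet energy is $O(L)$ and $T=O(\eps^2)$. Since $\int r^2|u|^2\le a_0+T(u)/2$, minimality gives
\[
 \frac12\int|\nabla u|^2+\frac{T(u)}{4\eps^2}
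 \le CL+\frac14\int|\nabla u|^2+\Omega^2\bigl(a_0+T(u)\bigr).
\]
Hence $\int|\nabla u|^2+\eps^{-2}T(u)\le CL^2$. Testing \eqref{2-1} with $u$, we obtain
\[
 \mu-a_0=\int\bigl(|u|^2-a^++a^-\bigr)|u|^2+O(\eps^2L^2)=O(\eps L).
\]
The argument for $u_n$ is the same, with $\Omega=0$.
\end{proof}

The next lemma gives the pointwise estimates. The last one will replace all information about vortices outside the cloud; a bound of this type is the basis of \cite{AJR}.

\begin{lemma}\label{2-5}
Let $A:=\mu_1-r^2$ and $g:=f_1/\sqrt A$.
\begin{enumerate}
\item If $a\ge L^{-2}/16$, and also $r\ge R_1/2$ when $n=1$, then
\[
 |f_n^2/a-1|+\ell\,|f_n'|/f_n\le\eps^{1/2}.
\]
\item The maps $a_0^{-1/2}u_1(\ell_0\,\cdot)$ converge to $V$ in $C^2_{\mathrm{loc}}(\R^2)$. In $B_{R_2}$,
\[
 |1-g^2|+\eps|g'|\le\frac{C\eps^2}{(r+\eps)^2},\qquad
 \frac{cr}{r+\eps}\le g\le\frac{Cr}{r+\eps}.
\]
\item For $r\ge R_1$,
\[
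 \int_r^\infty f_n(s)^2s\dd s\le\bigl(a^+(r)+L^{-2}\bigr)f_n(r)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A_n=\mu_n-r^2$ and $g_n=f_n/\sqrt{A_n}$ where $A_n>0$. By \eqref{2-2},
\begin{equation}\label{2-6}
 \dive(A_n\nabla g_n)=\eps^{-2}A_n^2(g_n^2-1+\beta)g_n,\qquad
 |\beta|\le C\kappa,
\end{equation}
where $\kappa:=\eps^2(nr^{-2}+A_n^{-3})$. Fix a point $x_*$. Take $t=cA_n(x_*)$ if $n=0$, and $t=c\min\{|x_*|,A_n(x_*)\}$ if $n=1$. On $B_t(x_*)$, the functions $A_n$ and $\kappa$ are comparable to their values at $x_*$, and
\[
 |\nabla A_n|\le CA_n/t,\qquad \eps^2/(A_nt^2)\le C\kappa .
\]
Let $\varphi=(1-|x-x_*|^2/t^2)^2$ and $h=g_n^2-1-\sup_{B_t(x_*)}|\beta|$. Where $h>0$, we have $\dive(A_n\nabla h)\ge2\eps^{-2}A_n^2h^2$. For large $C$, the function $C\kappa(x_*)/\varphi$ satisfies the opposite inequality, so it lies above $h$. On the other hand, $-\dive(A_n\nabla\varphi)\le C\eps^{-2}A_n^2\kappa\varphi$. Hence $s\varphi$ is a strict subsolution of \eqref{2-6} whenever $0<s^2<1-C\kappa(x_*)$. Increasing $s$ from zero shows that $g_n\ge s\varphi$. Together these bounds give
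\[
 |g_n^2-1|\le C\kappa .
\]
Where $\kappa\le C$, the interior gradient estimate for \eqref{2-6} on a disk of radius $c\eps/\sqrt{A_n}$ then gives $|g_n'|\le C\kappa\sqrt{A_n}/\eps$. With Lemma~\ref{2-4}, this proves (1), and the first bound in (2) for $r\ge\eps$.

The maximum principle gives $f_n^2\le\mu_n$. By elliptic estimates, the rescaled maps in (2) are therefore precompact in $C^2_{\mathrm{loc}}$. Any limit has a profile that solves \eqref{2-3}, so it is $V$. This gives the remaining bounds in (2).

For (3), we first show that $f_n'\le0$ on $[R_1,\infty)$. Otherwise there is a maximal interval $(s_1,s_2)$ on which $f_n'>0$, with $s_2>R_1$. We have $s_2<\infty$ because $f_n\to0$, and $s_1>R_1/2$ because $f_n(R_1/2)>f_n(R_1)$ by (1). The function $b=\mu_n-r^2-n\eps^2r^{-2}$ decreases for $r\ge R_1/2$. Evaluating \eqref{2-2} at the two endpoints yields
\[
 f_n(s_1)^2\ge b(s_1)>b(s_2)\ge f_n(s_2)^2,
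\]
a contradiction. Next, if $r^2\ge a_0+L^{-2}$, then $\Delta f_n\ge\lambda^2f_n$ outside $B_r$, with $\lambda=cr/(\eps L)$. Hence $f_n(s)\le f_n(r)e^{-\lambda(s-r)}$ for $s\ge r$, and the integral in (3) is at most $C\eps Lf_n(r)^2$. Monotonicity gives (3) for the remaining radii.
\end{proof}

We now divide by $u_n$. Define
\begin{gather*}
 G_n(v):=E_\Omega(v)-\frac{\nu_n}{2\eps^2}\int|v|^2,\qquad
 \xi_n(r):=\int_r^\infty f_n^2\Bigl(\Omega s-\frac ns\Bigr)\dd s,\\
 e_n(w):=\frac12f_n^2|\nabla w|^2+\frac{f_n^4}{4\eps^2}(1-|w|^2)^2,\qquad
 \Ncal_n(w;\mathcal O):=\int_{\mathcal O}e_n(w).
\end{gather*}
We omit $\mathcal O$ when it is the whole plane. Lemma~\ref{2-5} gives $\int_r^\infty f_n^2s\dd s=a^2/4+O(L^{-4})$ on the set in (1). Since $\pi a_0^2=2$, it follows that
\begin{align}
 |\xi_n|&\le CL(a^++L^{-2})f_n^2&&\text{if }r\ge R_1,\label{2-7}\\
 2\pi|\xi_n|&\le a\bigl(\Omega a/a_0^2+C\bigr)&&\text{if }a\ge L^{-2}/16\text{ and }r\ge nR_1.\label{2-8}
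\end{align}
The following identity is the splitting of Lassoued--Mironescu \cite{LM}.

\begin{lemma}\label{2-9}
Let $v\in\Hcal$ be smooth, with $v(0)=0$ if $n=1$, and put $w=v/u_n$. Then $\Ncal_n(w)<\infty$ and
\begin{equation}\label{2-10}
 G_n(v)-G_n(u_n)=\Ncal_n(w)+\int\nabla^\perp\xi_n\cdot j(w).
\end{equation}
Moreover,
\begin{equation}\label{2-11}
 \Ecal_1-\Ecal_0\le\pi a_0L+C .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $v$ has compact support. Near the origin, $w$ and $r\nabla w$ are bounded, so no boundary term arises there. Integration by parts and \eqref{2-2} give
\[
 \int|\nabla v|^2=\int\Bigl(f_n^2|\nabla w|^2+\frac{2nf_n^2}{r^2}x^\perp\cdot j(w)
 +\frac{\mu_n-r^2-f_n^2}{\eps^2}|v|^2\Bigr).
\]
Also $x^\perp\cdot j(v)=f_n^2x^\perp\cdot j(w)+n|v|^2$ and $\nabla^\perp\xi_n=f_n^2(nr^{-2}-\Omega)x^\perp$. Adding the terms gives \eqref{2-10}. In general, apply this to $\chi(x/t)v$, where $\chi$ is a standard cutoff. The displayed formula and Fatou's lemma show that $f_n\nabla w\in L^2$, and all terms converge as $t\to\infty$.

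For \eqref{2-11}, use \eqref{2-10} with $n=0$ and $\Omega=0$. Take $w=\lambda\vartheta(r/\eps)e^{i\theta}$, where $\vartheta$ is smooth, $\vartheta(t)=t$ near $0$, and $\vartheta=1$ on $[1,\infty)$. Choose $\lambda=1+O(\eps^2)$ so that $u_0w\in\Acal$. Since $f_0^2\le a_0+C\eps L$, we get $\Ncal_0(w)\le\pi a_0L+C$.
\end{proof}

\section{Whole-plane comparison and the number of vortices}

In this section we determine the zeros of $u$ in $B_{R_2}$. At the scale $\ell$, a ground state minimizes the whole-plane energy, so each zero has the standard shape. This lets us estimate the last term in \eqref{2-10} with an error proportional to $\Ncal_n(w)$. The same estimate will be used again in the last section.

Write $\EGL(U;B)=\int_B\bigl(\frac12|\nabla U|^2+\frac14(1-|U|^2)^2\bigr)$. We use the following result of Sandier \cite{SandierLocal} and Mironescu \cite{Mir96}.

\begin{theorem}\label{3-1}
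Let $U:\R^2\to\C$ be smooth. Suppose that $\EGL(U+\varphi;B)\ge\EGL(U;B)$ for every disk $B$ and every $\varphi\in C_c^\infty(B;\C)$. Then $U$ is a constant of modulus one, or it is $V$ or $\overline V$ up to a translation and a constant phase.
\end{theorem}

Let $x_1,x_2,\dots$ be the zeros of $u$ in $\{a\ge L^{-2}/8\}$, and put $\ell_i=\ell(x_i)$. The next lemma describes $u$ near these points and away from them.

\begin{lemma}\label{3-2}
There is a constant $K_0$ such that, for each fixed $K\ge K_0$ and small $\eps$, the following hold.
\begin{enumerate}
\item There are at most $CL^4$ points $x_i$. The closed disks $\overline{B_{K\ell_i}(x_i)}$ are disjoint.
\item Up to a constant phase, $a(x_i)^{-1/2}u(x_i+\ell_i\,\cdot)$ is $o(1)$-close in $C^2(B_K)$ to $V$ or $\overline V$, uniformly in $i$. We set $d_i=1$ or $d_i=-1$ accordingly.
\item We have $\frac12\le|u|^2/a\le2$ on $\{a\ge L^{-2}/4\}\setminus\bigcup_iB_{K_0\ell_i}(x_i)$.
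\end{enumerate}
\end{lemma}

\begin{proof}
Take any sequence $\eps\to0$, with ground states $u$ and points $x_*$ such that $a_*:=a(x_*)\ge L^{-2}/8$. Put $U_\eps=a_*^{-1/2}u(x_*+\ell(x_*)\,\cdot)$. Equation \eqref{2-1} gives
\[
 \tfrac12\Delta|u|^2\ge\eps^{-2}\bigl(|u|^2-\mu+r^2-\eps^2\Omega^2r^2\bigr)|u|^2 .
\]
By Lemma~\ref{2-4}, this becomes $\frac12\Delta|U_\eps|^2\ge(|U_\eps|^2-2)|U_\eps|^2$ on any fixed disk. The barrier $C/\varphi$ from the proof of Lemma~\ref{2-5} shows that $U_\eps$ is locally bounded. Since $\Omega\ell(x_*)\to0$, a subsequence converges in $C^2_{\mathrm{loc}}$ to a smooth map $U$.

We check that Theorem~\ref{3-1} applies to $U$. Write
\[
 G:=E_\Omega-\frac{\mu}{2\eps^2}\|\cdot\|_{L^2}^2=G^{(2)}+G^{(4)},
\]
where the two parts are quadratic and quartic. Testing \eqref{2-1} with $u$ gives $G^{(2)}(u)+2G^{(4)}(u)=0$. For $\varphi\in C_c^\infty$, let $u'=u+\sqrt{a_*}\,\varphi((\cdot-x_*)/\ell(x_*))$. Then $\lambda u'\in\Acal$ for some $\lambda=1+O(\eps^2)$, and
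\[
 G(\lambda u')-G(u')=(\lambda^2-1)\bigl(G^{(2)}+2G^{(4)}\bigr)(u')+(\lambda^2-1)^2G^{(4)}(u')=O(\eps^2).
\]
Therefore, if the disk $B$ contains the support of $\varphi$,
\[
 -C_\varphi\eps^2\le G(u')-G(u)=a_*\bigl(\EGL(U+\varphi;B)-\EGL(U;B)+o(1)\bigr).
\]
As $\eps^2/a_*\to0$, the map $U$ is a local minimizer.

The vortex $V$ has exactly one zero, which is nondegenerate. Choose $K_0$ with $F(K_0/2)^2>\frac12$. If the disjointness, (2), or (3) failed along a sequence, the limit $U$ at the offending points would contradict Theorem~\ref{3-1}. Finally, each disk $B_{\ell_i}(x_i)$ contributes at least $cL^{-2}$ to $\int|\nabla u|^2$, so Lemma~\ref{2-4} bounds their number.
\end{proof}

We shall divide twice, first by $u_0$ and later by $u_1$. The following definition covers both cases.

\begin{definition}\label{3-3}
A pair $(n,w)$ is \emph{admissible} in either of two cases.
\begin{enumerate}
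\item $n=0$ and $w=u/u_0$.
\item $n=1$ and $w=v/u_1$, where $v\in\Hcal$ is smooth, $v(0)=0$, and $v=u$ outside $B_{R_1}$. In addition, $w=\rho e^{i\phi}$ in $B_{R_2}\setminus\{0\}$, with $c\le\rho\le C$ and with $\phi$ smooth, real-valued and bounded.
\end{enumerate}
In the second case, for $\mathcal O\subset B_{R_1}$, we set
\[
 \Xcal(\mathcal O):=\int_{\mathcal O}\frac{f_1^2}{r^2}(\rho^2-1)\,\partial_\theta\phi .
\]
\end{definition}

Away from the zeros of $w$, we always write $\rho=|w|$ and $\nabla\phi=j(w)/\rho^2$. Let $\Sigma$ be the boundary of a finite union of disks. Suppose that $\rho\ge c$ and $f_n^2\ge\alpha>0$ on $\Sigma$, and let $d$ be the winding number of $w$ on $\Sigma$. If $\phi_s$ denotes the tangential derivative and $\lambda\in\R$, then
\[
 \tfrac12\rho^2\phi_s^2\ge\lambda\phi_s-\tfrac12\lambda^2\rho^{-2}
 \ge\lambda\phi_s-\tfrac12\lambda^2-C\lambda^2|1-\rho^2| .
\]
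Absorbing the last term in the potential, we obtain
\begin{equation}\label{3-4}
 \int_\Sigma e_n(w)\ge\alpha\bigl(2\pi\lambda d-\tfrac12\lambda^2|\Sigma|\bigr)-C\eps^2\lambda^4|\Sigma| .
\end{equation}

We combine this with the ball growth method of Jerrard and Sandier \cite{Jerrard,SandierLower}. Since the initial disks have a known shape, we also obtain a cost for every zero, even when the degrees cancel. We enlarge $K_0$ when necessary.

\begin{lemma}\label{3-5}
Let $K\ge K_0$ be fixed, let $(n,w)$ be admissible, and put $S=L-16\log L$. For small $\eps$ there is a finite family of disjoint closed disks $B\subset\{a\ge L^{-2}/4\}$, of total radius at most $L^{-10}$, with the following properties. Each $B$ contains $k_B\ge1$ zeros of $w$ and has radius $Ke^S\sum_{x_i\in B}\ell_i$. If $x_i$ is a zero of $w$ and $B_{K\ell_i}(x_i)$ meets $\{a\ge L^{-2}/2\}$, then this disk lies in some $B$. Let $x_B$ be the center of $B$, and put $a_B=a(x_B)$ and $d_B=\sum_{x_i\in B}d_i$. Then
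\begin{gather}
 \Ncal_n(w;B)\ge a_B\bigl[|d_B|(\pi S-C)+k_B(\pi\log K-C)\bigr],\label{3-6}\\
 \int\nabla^\perp\xi_n\cdot j(w)\ge n\Xcal(B_{R_1})-\sum_B\Gamma_B-\frac CL\,\Ncal_n(w).\label{3-7}
\end{gather}
Here $|\Gamma_B|\le|d_B|a_B(\Omega a_B/a_0^2+C)$, and $\Gamma_B\le0$ if $n=0$ and $d_B\le0$.
\end{lemma}

\begin{proof}
The zeros of $w$ in $\{a\ge L^{-2}/8\}$ are all the $x_i$ if $n=0$, and those outside $B_{R_2}$ if $n=1$. By Lemmas~\ref{2-5} and~\ref{3-2}, near each of them the rescaled map $w$ is $C^1$-close to $V$ or $\overline V$, up to a phase. Hence
\begin{equation}\label{3-8}
 \Ncal_n(w;B_{K\ell_i}(x_i))\ge a(x_i)(\pi\log K-C)\ge cL^{-2},
\end{equation}
and $|\nabla\phi|\le C/|x-x_i|$ in $B_{K_0\ell_i}(x_i)$. Outside the latter disks, $\rho\ge c$ on $\{a\ge L^{-2}/4\}$.

Start from the closed disks of radius $K\ell_i$ around these zeros. Dilate all disks about their centers at the rate $e^s$. Whenever two disks meet, replace them by one disk that contains both and whose radius is the sum of their radii. At time $S$ the total radius is at most $CL^4\cdot K\eps L\cdot e^S\le L^{-10}$. We keep the final disks that meet $\{a\ge L^{-2}/2\}$.

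On such a disk $B$, we have $f_n^2\ge\alpha:=a_B(1-L^{-7})$. Consider a circle of radius $t$ and winding number $d\ne0$ that occurs inside $B$ at time $s$. Then $t\ge cKe^s\eps/\sqrt{a_B}$, and \eqref{3-4} with $\lambda=\operatorname{sgn}(d)/t$ gives the lower bound
\[
 \frac{\pi\alpha|d|}{t}\bigl(1-CK^{-2}e^{-2s}\bigr).
\]
At each time, the numbers $|d|$ inside $B$ add up to at least $|d_B|$. Since $\dd t/t=\dd s$, the swept annuli carry energy at least $\pi\alpha|d_B|(S-1)$. Adding \eqref{3-8} proves \eqref{3-6}.

For \eqref{3-7}, take a radial cutoff $\chi$ with $\chi=1$ on $\{a\ge2L^{-2}\}$, $\chi=0$ on $\{a\le L^{-2}\}$, and $|\nabla\chi|\le CL^2$. Put $\xi_*=\chi\xi_n$. By \eqref{2-7}, $|\xi_n-\xi_*|\le CL^{-1}f_n^2$. Since $|\curl j(w)|\le|\nabla w|^2$, integration by parts gives
\[
 \Bigl|\int\nabla^\perp(\xi_n-\xi_*)\cdot j(w)\Bigr|\le\frac CL\,\Ncal_n(w).
\]
There is no contribution from infinity, because $f_nw$ and $f_n\nabla w$ belong to $L^2$.

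In the remaining integral write $j(w)=\nabla\phi+(\rho^2-1)\nabla\phi$. The first part contributes exactly $-2\pi\sum d_i\xi_*(x_i)$, summed over the zeros of $w$. We set $\Gamma_B=2\pi d_B\xi_*(x_B)$. The stated bounds follow from \eqref{2-8} and $\xi_0\ge0$. On the disks $B$ we have $|\nabla\xi_*|\le CL$. Replacing $\xi_*(x_i)$ by $\xi_*(x_B)$ thus costs $CL^{-9}$ for each zero, and at most $CL^{-7}\Ncal_n(w)$ in total by \eqref{3-8}.

The second part contributes $n\Xcal(B_{R_1})+\int(\rho^2-1)Y\cdot\nabla\phi$, where
\[
 Y:=\nabla^\perp\xi_*-n\mathbf 1_{B_{R_1}}f_n^2r^{-2}x^\perp .
\]
Lemma~\ref{2-5} and \eqref{2-7} give $|Y|\le CL^2f_n^3$. Where $\rho\ge c$, the integrand is therefore at most $C\eps L^2e_n(w)$. Each disk $B_{K_0\ell_i}(x_i)$ contributes at most $CL^2\ell_i$. By \eqref{3-8}, the whole integral is $O(\eps L^5)\Ncal_n(w)$.
\end{proof}

We can now count the vortices. The number of central vortices is decided at order $\log L$. Pairs of opposite degree are excluded at order one, by choosing $K$ large.

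\begin{proposition}\label{3-9}
For small $\eps$, either $u=e^{i\alpha}u_0$ for some $\alpha\in\R$, or the following hold.
\begin{enumerate}
\item $\Omega\ge\pi a_0(L-17\log L)$ and $E_\Omega(u)-\Ecal_0\ge\pi a_0L-\Omega-C$.
\item The map $u$ has exactly one zero $y$ in $B_{R_2}$. It has degree $+1$, and $|y|^2\le CL^{-1}\log L$.
\item $\frac12\le|u|^2/a\le2$ in $B_{R_2}\setminus B_{C\eps}(y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{3-5} with $n=0$. Let $\Ncal_{\mathrm{out}}$ be the integral of $e_0(w)$ outside the disks $B$, and put $\mathcal F=E_\Omega(u)-\Ecal_0\le0$. Then \eqref{2-10}, \eqref{3-6} and \eqref{3-7} give
\begin{equation}\label{3-10}
 \mathcal F\ge\Bigl(1-\frac CL\Bigr)\Ncal_{\mathrm{out}}+\sum_Bt_B+\sum_Ba_Bk_B(\pi\log K-C),
\end{equation}
where
\[
 t_B:=|d_B|a_B(\pi S-C)-d_B^+\,\Omega a_B^2/a_0^2 .
\]
We take $K_0$ so large that $\pi\log K-C\ge\log K$.

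Let $r_\eps^2=20L^{-1}\log L$. Call $B$ \emph{central} if $d_B>0$ and $|x_B|<r_\eps$, and let $D$ be the sum of $d_B$ over the central disks. By \eqref{1-2},
\[
 t_B\ge-Cd_B\log L\ \text{ if $B$ is central},\qquad
 t_B\ge|d_B|a_BL\ \text{ if }d_B<0,
\]
and $t_B\ge0$ for all other disks. If $D=0$, or if $\Omega\le\pi a_0(L-17\log L)$, then every $t_B$ is nonnegative. In that case \eqref{3-10} shows that there are no disks and that $\Ncal_0(w)=0$, so $u=e^{i\alpha}u_0$. We assume from now on that neither case occurs.

Let $D_-$ be the sum of $|d_B|$ over the disks of negative degree that meet $B_{R_2}$. From \eqref{3-10},
\[
 \Ncal_{\mathrm{out}}+LD_-\le CD\log L .
\]
Thus $D_-\le D/2$. Every circle $|x|=t$ with $2r_\eps<t<R_1$ that misses the disks has winding number at least $D/2$. By \eqref{3-4} with $\lambda=D/(2t)$, we get $\Ncal_{\mathrm{out}}\ge cD^2\log L$. Hence $D\le C$, and then $D_-=0$.

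We now improve the bound for $\Ncal_{\mathrm{out}}$. Let $N$ be the number of zeros in the disks that meet $B_{R_2}$, and let $\tau$ be the total radius of these disks. Then
\[
 cK\eps e^S\le\tau\le CNK\eps e^S,\qquad \tau\le L^{-10}.
\]
Let $P$ be the set of centers of the central disks. For $\tau<t<r_\eps$, the curve $\{\dist(\cdot,P)=t\}$ has length at most $2\pi tD$. It misses all disks except for a set of $t$ of measure at most $2\tau$, and in that case its winding number is at least $D$. We apply \eqref{3-4} to these curves with $\lambda=1/t$. We also apply it with $\lambda=D/t$ to the circles $|x|=t$, $2r_\eps<t<R_1$, that miss the disks. The coarea formula and Lemma~\ref{2-5}(1) give
\[
 \Ncal_{\mathrm{out}}\ge\pi a_0\Bigl(D\log\frac{r_\eps}{\tau}+D^2\log\frac1{r_\eps}\Bigr)-C .
\]

By the lower bound for $\Omega$, the quantity $t_B/d_B$ is a decreasing function of $a_B$ near $a_0$. Hence $t_B\ge d_B(\pi a_0S-\Omega-C)$ for central disks. These disks contain at least $D$ zeros, each with $a_B\ge a_0-r_\eps^2$. The other $N-D$ zeros have $a_B\ge c$. Finally, $S-\log\tau\ge L-\log K-\log N-C$. When these bounds are inserted in \eqref{3-10}, the two terms $\pm\pi a_0D\log K$ cancel, and
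\[
 \mathcal F\ge D(\pi a_0L-\Omega)+\pi a_0D(D-1)\log\frac1{r_\eps}+c(N-D)\log K-C\log N-C .
\]
Since $\log N\le\log D+N-D$, the term $C\log N$ can be absorbed when $K$ is large. On the other hand, $\mathcal F\le\pi a_0L-\Omega+C$ by \eqref{2-11}. Therefore
\[
 (D-1)\Bigl(\pi a_0L-\Omega+\pi a_0D\log\frac1{r_\eps}\Bigr)+c(N-D)\log K\le C .
\]
If $D\ge2$, the expression in large parentheses is at least $\pi a_0(\gamma\log L-\log\log L-C)$, which tends to infinity. Hence $D=1$. We now fix $K$ so large that the same inequality forces $N=1$. This proves (1) and (2), and (3) follows from Lemma~\ref{3-2}.
\end{proof}

\section{The quotient multiplier and its remainder}

This section moves the zero to the origin and computes the resulting change of energy. We consider a sequence $\eps\to0$ and ground states that satisfy the second alternative of Proposition~\ref{3-9}. The number $K$ is now fixed.

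Choose a smooth radial cutoff $\chi$, supported in $B_{R_1}$, with $\chi=1$ on $B_{R_1/2}$. Since $y\to0$, the map $\Phi(x)=x+\chi(x)y$ is a diffeomorphism. With $A=\mu_1-r^2$ as before, define
\[
 \tilde u:=\sigma\cdot(u\circ\Phi),\qquad
 \sigma:=\Bigl(\frac{A}{A\circ\Phi}\Bigr)^{1/2}\ \text{in }B_{R_1},\qquad \sigma:=1\ \text{elsewhere}.
\]
Then $\tilde u$ is smooth, $\tilde u(0)=0$, and $\tilde u=u$ outside $B_{R_1}$. Put
\[
 w:=\frac{\tilde u}{u_1},\qquad \delta^2:=\Ncal_1(w)+L|y|^2 .
\]
If $\delta=0$, then $u$ is $u_1$ up to a phase. The number $\delta$ is the distance against which all errors will be measured.

The norm $\Ncal_1$ degenerates at the origin, where $f_1$ vanishes. The next lemma uses the equation to recover pointwise control there.

\begin{lemma}\label{4-1}
The pair $(1,w)$ is admissible. Multiply $u$ by a suitable constant phase, and put $\hat w(z)=w(\ell_0z)$. Then $\hat w\to1$ uniformly on bounded sets, and for every $M$,
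\begin{equation}\label{4-2}
 |\hat w-1|+|z||\nabla\hat w|\le C_M\delta\qquad(0<|z|\le M).
\end{equation}
If $\delta>0$, the sequence $(\hat w-1)/\delta$ is precompact in $C^1_{\mathrm{loc}}(\R^2\setminus\{0\})$.
\end{lemma}

\begin{proof}
Let $\hat u=a_0^{-1/2}u(y+\ell_0\,\cdot)$ and $\hat u_1=a_0^{-1/2}u_1(\ell_0\,\cdot)$. By Lemmas~\ref{2-5} and~\ref{3-2}, after a choice of phase both converge to $V$ in $C^2_{\mathrm{loc}}$. Both vanish at $0$. We have $\hat w=\hat\sigma\hat u/\hat u_1$, where $\hat\sigma=\sigma(\ell_0\,\cdot)$ satisfies $\|\hat\sigma-1\|_{C^2(B_M)}\le C_M|y|$. Hence $\hat w\to1$ uniformly on bounded sets. Together with Proposition~\ref{3-9}(3) and Lemma~\ref{2-5}(2), this shows that $c\le|w|\le C$ in $B_{R_2}\setminus\{0\}$, and that $w$ has winding number zero around the origin. Thus $(1,w)$ is admissible.

Change the phase by $o(1)$ so that the argument of $\hat w$ has mean zero on $B_2\setminus B_1$. The Poincar\'e inequality gives $\|\hat w-1\|_{L^2(B_M\setminus B_1)}\le C_M\delta$. Along rays we also have the Hardy inequality
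\[
 \int_{B_1}|z|^2|\hat w-1|^2\le C\int_{B_2}|z|^2|\nabla\hat w|^2+C\int_{B_2\setminus B_1}|\hat w-1|^2 .
\]
Consequently $v:=\hat u-\hat u_1$ satisfies $\|v\|_{L^2(B_M)}\le C_M\delta$.

Subtracting the equations for $\hat u$ and $\hat u_1$, we find
\[
 -\Delta v=\mathcal Pv+\frac{\mu-\nu_1}{a_0}\hat u
 -2i\Omega\ell_0\,y^\perp\cdot\nabla\hat u-\frac{|y|^2+2\ell_0\,y\cdot z}{a_0}\hat u .
\]
Here $\mathcal P$ is a real-linear first-order operator whose coefficients are bounded in $C^1(B_M)$. The last two terms are $O(|y|)$ in $C^1(B_M)$. Test this equation with $\varphi V$, where $\varphi\ge0$ is a fixed nonzero test function, and move all derivatives off $v$. This gives $|\mu-\nu_1|\le C\delta$. Interior elliptic estimates now yield $\|v\|_{C^{2,1/2}(B_M)}\le C_M\delta$ for every $M$. Since $v(0)=0$ and $|\hat u_1|\ge c_M|z|$ in $B_M$, the remaining assertions follow.
\end{proof}

We now compute the remainder. The multiplier $\sigma$ is chosen so that $u/\sqrt A$ and $\tilde u/\sqrt A$ differ only by the change of variables $\Phi$. No large potential term then appears in the difference of the energies.

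\begin{proposition}\label{4-3}
We have
\[
 G_1(u)-G_1(\tilde u)=\pi(a_0\Omega-L)|y|^2+o(\delta^2)\ge L|y|^2-o(\delta^2).
\]
\end{proposition}

\begin{proof}
Write a map in $B_{R_1}$ as $\sqrt A\,W$. Up to terms that depend only on its boundary values, the contribution of $B_{R_1}$ to $G_1$ is
\[
 \int_{B_{R_1}}\Bigl(\frac A2|\nabla W|^2+\frac{A^2}{4\eps^2}(1-|W|^2)^2+\frac h2(|W|^2-1)+\Omega\nabla^\perp\zeta\cdot j(W)\Bigr),
\]
where $h=2\Omega A-\sqrt A\,\Delta\sqrt A$ and $\zeta=A^2/4$. Let $\Ical_y(W)$ be this integral evaluated at $W\circ\Phi^{-1}$. Changing variables, we obtain
\begin{align*}
 \Ical_y(W)=\int_{B_{R_1}}\Bigl(&\frac12\mathbf a_y\nabla W\cdot\nabla\overline W+\frac{b_y}{4\eps^2}(1-|W|^2)^2\\
 &+\frac{h_y}2(|W|^2-1)+\Omega\nabla^\perp\zeta_y\cdot j(W)\Bigr).
\end{align*}
If $\Phi'$ denotes the Jacobian matrix and $J=\det\Phi'$, the coefficients are
\[
 \mathbf a_y=(A\circ\Phi)J(\Phi'^{\mathsf T}\Phi')^{-1},\quad
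 b_y=(A\circ\Phi)^2J,\quad h_y=(h\circ\Phi)J,\quad \zeta_y=\zeta\circ\Phi .
\]
They are smooth in $(x,y)$ and unchanged under $(x,y)\mapsto(-x,-y)$. Their derivatives are bounded, except those of $h_y$, which are $O(L)$. In $B_{R_1/2}$ we have $\mathbf a_y-\mathbf a_0=-(2x\cdot y+|y|^2)\mathrm{Id}$ and $J=1$. Hence, throughout $B_{R_1}$,
\begin{equation}\label{4-4}
 |\mathbf a_y-\mathbf a_0|+|b_y-b_0|\le C|y|(r+|y|).
\end{equation}
Let $W_1=ge^{i\theta}=u_1/\sqrt A$ and $\mathcal R(W)=\Ical_y(W)-\Ical_0(W)$. By the definition of $\tilde u$,
\[
 G_1(u)-G_1(\tilde u)=\mathcal R(W_1w).
\]

We first compute $\mathcal R(W_1)$. Since $W_1$ is odd, each of the four terms in $\Ical_y(W_1)$ is even in $y$, so there is no linear term. Lemma~\ref{2-5}(2) gives
\[
 \frac12\int_{B_{R_1/2}}|\nabla W_1|^2=\pi L+O(1),\qquad
 \int_{B_{R_1}}\frac{(1-g^2)^2}{\eps^2}\le C,\qquad
 \int_{B_{R_1}}\frac{|1-g^2|}{r}\le C\eps,
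\]
and $\nabla W_1$ is bounded outside $B_{R_1/2}$. The first three terms therefore contribute $-\pi L|y|^2+O(|y|^2)$. In the fourth term, write $j(W_1)=\nabla\theta+(g^2-1)\nabla\theta$. The second part contributes $O(\eps L|y|^2)$. Since $\zeta_y-\zeta_0$ has compact support in $B_{R_1}$, the first part contributes
\[
 -2\pi\Omega\bigl(\zeta(y)-\zeta(0)\bigr)=\pi\Omega\bigl(\mu_1|y|^2-\tfrac12|y|^4\bigr).
\]
Thus
\begin{equation}\label{4-5}
 \mathcal R(W_1)=\pi(a_0\Omega-L)|y|^2+o(L|y|^2).
\end{equation}

It remains to estimate $\mathcal R(W_1w)-\mathcal R(W_1)$. Write $w=\rho e^{i\phi}$. In $B_\eps$ we use \eqref{4-2}. In $B_{R_1}$ we have
\[
 \|g\nabla w\|_{L^2}\le C\delta,\qquad \|g^2(\rho^2-1)\|_{L^2}\le C\eps\delta,\qquad
 |\nabla W_1|\le\frac{C}{r+\eps},
\]
and $g\ge c$ for $r\ge\eps$. By \eqref{4-4}, the gradient term changes by at most
\begin{align*}
 &C|y|\int_{B_{R_1}}(r+|y|)\Bigl(\frac{|\rho^2-1|}{(r+\eps)^2}+\frac{g|\nabla w|}{r+\eps}+g^2|\nabla w|^2\Bigr)\\
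 &\qquad\le C|y|\bigl(\delta+|y|\sqrt L\,\delta+\delta^2\bigr).
\end{align*}
For the second term, we use
\[
 (1-g^2\rho^2)^2-(1-g^2)^2=g^4(\rho^2-1)^2-2(1-g^2)g^2(\rho^2-1).
\]
Its change is at most $C|y|\bigl(\delta^2+(\eps\sqrt L+|y|)\delta\bigr)$. The third term changes by at most $C\eps L|y|\delta$. For the fourth term,
\[
 j(W_1w)-j(W_1)=\nabla\phi+(g^2\rho^2-1)\nabla\phi+g^2(\rho^2-1)\nabla\theta .
\]
The gradient $\nabla\phi$ contributes nothing, because $\phi$ is single-valued. The other two fields have $L^1$ norm at most $C\eps(\sqrt L\,\delta+\delta^2)$, and they are multiplied by $\Omega|\nabla(\zeta_y-\zeta_0)|\le CL|y|$.

Since $|y|\le\delta/\sqrt L$ and $y\to0$, all these errors are $o(\delta^2)$. With \eqref{4-5}, this proves the equality in the proposition. The inequality follows because $a_0\Omega\ge(2-o(1))L$ by Proposition~\ref{3-9}(1).
\end{proof}

\section{Picone identity and positivity of the first Fourier mode}

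The only term left without a sign is $\Xcal$ in the core. Its limit is part of the second variation at $V$, which we study in this section. The argument goes back to Mironescu \cite{Mir95} and del Pino--Felmer--Kowalczyk \cite{DFK}. We include it because we need strict positivity in a class that excludes translations.

For real functions $p,q$ and an open set $\mathcal O\subset\R^2$, put
\begin{align*}
 \mathcal M(p,q;\mathcal O)&:=\int_{\mathcal O}F^2\bigl(|\nabla p|^2+|\nabla q|^2+2F^2p^2\bigr),\\
 Q(p,q;\mathcal O)&:=\mathcal M(p,q;\mathcal O)+4\int_{\mathcal O}\frac{F^2}{r^2}\,p\,\partial_\theta q .
\end{align*}

\begin{lemma}\label{5-1}
Let $p,q\in C^1(\R^2\setminus\{0\};\R)$ be bounded near the origin, with $\mathcal M(p,q;\R^2)<\infty$. Then $Q(p,q;\R^2)$ converges absolutely and is nonnegative. It vanishes only if $p=0$ and $q$ is constant.
\end{lemma}

\begin{proof}
Absolute convergence follows from the Cauchy--Schwarz inequality, since $Fp/r\in L^2(\R^2)$. Let $p_m(r),q_m(r)$ be the angular Fourier coefficients. Then $Q=2\pi\sum_mQ_m$, where
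\begin{align*}
 Q_m=\int_0^\infty F^2\Bigl(&|p_m'|^2+|q_m'|^2+2F^2|p_m|^2\\
 &+\frac{m^2(|p_m|^2+|q_m|^2)+4m\operatorname{Re}(i\overline{p_m}q_m)}{r^2}\Bigr)r\dd r .
\end{align*}
If $|m|\ne1$, the numerator in the last line is nonnegative. Hence $Q_m\ge0$, and equality forces $p_m=0$ and $q_m'=0$. For $|m|\ge2$ it then forces $q_m=0$.

Let $|m|=1$, and put $P=|p_m|$ and $Z=|q_m|$. Then
\[
 Q_m\ge\mathcal Q(P,Z):=\int_0^\infty F^2\Bigl(P'^2+Z'^2+2F^2P^2+\frac{P^2+Z^2-4PZ}{r^2}\Bigr)r\dd r .
\]
The positive functions $P_*=F'/F$ and $Z_*=1/r$ come from translating $V$. By \eqref{2-3} and its derivative, they satisfy
\[
 \frac{(rF^2P_*')'}{rF^2}=2F^2P_*+\frac{P_*-2Z_*}{r^2},\qquad
 \frac{(rF^2Z_*')'}{rF^2}=\frac{Z_*-2P_*}{r^2}.
\]
For $P,Z$ with compact support in $(0,\infty)$, integration by parts gives the Picone identity
\begin{align*}
 \mathcal Q(P,Z)=\int_0^\infty F^2\Bigl\{&P_*^2\Bigl|\Bigl(\frac P{P_*}\Bigr)'\Bigr|^2+Z_*^2\Bigl|\Bigl(\frac Z{Z_*}\Bigr)'\Bigr|^2\\
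 &+\frac{2P_*Z_*}{r^2}\Bigl(\frac P{P_*}-\frac Z{Z_*}\Bigr)^2\Bigr\}r\dd r .
\end{align*}
In general, finiteness of $\mathcal M$ gives $\int F^2(P^2+Z^2)r^{-1}\dd r<\infty$. We may therefore cut off $P$ and $Z$ near $0$ and near infinity at a cost that tends to zero. By Fatou's lemma, the identity remains true with $\ge$ in place of equality. Thus $Q_m\ge0$. If $Q_m=0$, then $(P,Z)$ is a constant multiple of $(P_*,Z_*)$. Since $Z$ is bounded near the origin, that constant is zero.
\end{proof}

\section{Global minimality and uniqueness}

We now add the remainder of Proposition~\ref{4-3} to the energy of the recentered map. Minimality says that the sum is nonpositive. The preceding estimates show that it is at least a positive multiple of $\delta^2$.

\begin{proposition}\label{6-1}
For small $\eps$ and every $\Omega$ satisfying \eqref{1-2}, each ground state is $u_0$ or $u_1$, up to a constant phase.
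\end{proposition}

\begin{proof}
Otherwise there is a sequence $\eps\to0$ with ground states that satisfy the second alternative of Proposition~\ref{3-9} and have $\delta>0$. The maps $u$ and $u_1$ have the same mass, so $G_1(u)\le G_1(u_1)$. Apply Proposition~\ref{4-3}, Lemma~\ref{2-9} with $v=\tilde u$, and Lemma~\ref{3-5} with $n=1$. We obtain
\[
 0\ge L|y|^2+\Ncal_1(w)+\Xcal(B_{R_1})-\sum_B\Gamma_B-o(\delta^2).
\]
All zeros of $w$ lie outside $B_{R_2}$, so $a_B\le a_0/7$ for every disk $B$. By \eqref{1-2} and \eqref{3-6}, this gives $|\Gamma_B|\le\frac14\Ncal_1(w;B)$. For $M\ell_0\le r\le R_1$ and $M\ge1$, the integrand of $\Xcal$ is at most $CM^{-1}e_1(w)$ in absolute value. Hence, for every sufficiently large fixed $M$,
\begin{equation}\label{6-2}
 \begin{aligned}
 0\ge{}&\Ncal_1(w;B_{M\ell_0})+\Xcal(B_{M\ell_0})\\
 &+L|y|^2+\frac12\Ncal_1(w;\R^2\setminus B_{M\ell_0})-o(\delta^2).
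 \end{aligned}
\end{equation}

By Lemma~\ref{4-1}, along a subsequence $(\hat w-1)/\delta\to p+iq$ in $C^1_{\mathrm{loc}}(\R^2\setminus\{0\})$, and $p,q$ are bounded near the origin. By \eqref{4-2} and Lemma~\ref{2-5}(2), the rescaled integrands of $\Ncal_1/\delta^2$ and $\Xcal/\delta^2$ are bounded on $B_M$. Since $\hat w\to1$ uniformly there, dominated convergence gives
\begin{align*}
 \delta^{-2}\Ncal_1(w;B_{M\ell_0})&\to\frac{a_0}2\mathcal M(p,q;B_M),\\
 \delta^{-2}\bigl(\Ncal_1(w;B_{M\ell_0})+\Xcal(B_{M\ell_0})\bigr)&\to\frac{a_0}2Q(p,q;B_M).
\end{align*}
The first limit shows that $\mathcal M(p,q;\R^2)\le2/a_0$. The second limit and \eqref{6-2} show that $Q(p,q;B_M)\le0$ for all large $M$. Letting $M\to\infty$ and using Lemma~\ref{5-1}, we conclude that $p=0$ and $q$ is constant.

Both limits are therefore zero. Now \eqref{6-2} reads $0\ge\frac12\delta^2-o(\delta^2)$, which is impossible.
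\end{proof}

\begin{proof}[Proof of Theorem~\ref{1-1}]
Since $E_\Omega(u_0)=\Ecal_0$ and $E_\Omega(u_1)=\Ecal_1-\Omega$, Proposition~\ref{6-1} gives the energy bound and the list of ground states. By \eqref{2-11}, $\Omega_c\le\pi a_0L+C$, so the top speed in \eqref{1-2} exceeds $\Omega_c$ for small $\eps$. At that speed $u_1$ is a ground state, and Proposition~\ref{3-9}(1) gives $\Ecal_1-\Omega-\Ecal_0\ge\pi a_0L-\Omega-C$. Hence $\Omega_c\ge\pi a_0L-C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{1-3}]
Fix $\Omega>\Omega_c$ satisfying \eqref{1-2} with $\gamma=\frac12$. On maps with angular momentum one, $E_\Omega=E_0-\Omega$. The first assertion thus follows from Theorem~\ref{1-1}.

For the second we use the argument of Cazenave--Lions \cite{CL}. Equation \eqref{1-4} is globally well posed in $\Hcal$, and it conserves the mass, the energy $E_0$ and the angular momentum \cite{AMS}. It therefore conserves $E_\Omega$. Since $\Omega<1/\eps$, the quadratic part of $E_\Omega$ is the square of an equivalent norm on $\Hcal$. The embedding of $\Hcal$ in $L^2\cap L^4$ is compact. Hence every minimizing sequence in $\Acal$ has a subsequence converging in $\Hcal$ to a ground state. Suppose that $\psi_k$ are solutions with $\psi_k(0)\to u_1$ in $\Hcal$, and let $t_k$ be arbitrary times. Then $\psi_k(t_k)/\|\psi_k(t_k)\|_{L^2}$ is a minimizing sequence. By Theorem~\ref{1-1}, the distance from $\psi_k(t_k)$ to $\{e^{i\alpha}u_1:\alpha\in\R\}$ tends to zero. This is the asserted stability.
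\end{proof}

\begin{thebibliography}{99}

\bibitem{Aftalion} A.~Aftalion, \emph{Vortices in Bose--Einstein Condensates}, Birkh\"auser, Boston, 2006.

\bibitem{AD} A.~Aftalion and Q.~Du, Vortices in a rotating Bose--Einstein condensate: critical angular velocities and energy diagrams in the Thomas--Fermi regime, \emph{Phys. Rev. A} 64 (2001), 063603.

\bibitem{AJR} A.~Aftalion, R.~L.~Jerrard and J.~Royo-Letelier, Non-existence of vortices in the small density region of a condensate, \emph{J. Funct. Anal.} 260 (2011), 2387--2406.

\bibitem{AMS} P.~Antonelli, D.~Marahrens and C.~Sparber, On the Cauchy problem for nonlinear Schr\"odinger equations with rotation, \emph{Discrete Contin. Dyn. Syst.} 32 (2012), 703--715.

\bibitem{CL} T.~Cazenave and P.-L.~Lions, Orbital stability of standing waves for some nonlinear Schr\"odinger equations, \emph{Comm. Math. Phys.} 85 (1982), 549--561.

\bibitem{CLWY} H.-G.~Chen, Y.~Liu, J.~Wei and W.~Yang, On Brezis' open problem 2.2, arXiv:2608.15957.

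\bibitem{CMD} F.~Chevy, K.~W.~Madison and J.~Dalibard, Measurement of the angular momentum of a rotating Bose--Einstein condensate, \emph{Phys. Rev. Lett.} 85 (2000), 2223--2227.

\bibitem{DS} F.~Dalfovo and S.~Stringari, Bosons in anisotropic traps: ground state and vortices, \emph{Phys. Rev. A} 53 (1996), 2477--2485.

\bibitem{DFK} M.~del Pino, P.~Felmer and M.~Kowalczyk, Minimality and nondegeneracy of degree-one Ginzburg--Landau vortex as a Hardy's type inequality, \emph{Int. Math. Res. Not.} (2004), 1511--1527.

\bibitem{DMSS} G.~Di Fratta, C.~B.~Muratov, T.~M.~Simon and V.~V.~Slastikov, Uniqueness and radial symmetry of magnetic skyrmions, arXiv:2611.02141.

\bibitem{DiFS} G.~Di Fratta and V.~V.~Slastikov, Vortex crystallization in rapidly rotating Bose--Einstein condensates: I. Single-crystal selection and bulk vortex density, arXiv:2612.25476.

\bibitem{Fetter} A.~L.~Fetter, Rotating trapped Bose--Einstein condensates, \emph{Rev. Mod. Phys.} 81 (2009), 647--691.

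\bibitem{GGT} P.~G\'erard, P.~Germain and L.~Thomann, On the cubic lowest Landau level equation, \emph{Arch. Ration. Mech. Anal.} 231 (2019), 1073--1128.

\bibitem{HH} R.-M.~Herv\'e and M.~Herv\'e, \'Etude qualitative des solutions r\'eelles d'une \'equation diff\'erentielle li\'ee \`a l'\'equation de Ginzburg--Landau, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 11 (1994), 427--440.

\bibitem{IM1} R.~Ignat and V.~Millot, The critical velocity for vortex existence in a two-dimensional rotating Bose--Einstein condensate, \emph{J. Funct. Anal.} 233 (2006), 260--306.

\bibitem{IM2} R.~Ignat and V.~Millot, Energy expansion and vortex location for a two-dimensional rotating Bose--Einstein condensate, \emph{Rev. Math. Phys.} 18 (2006), 119--162.

\bibitem{IN} R.~Ignat and L.~Nguyen, Global minimality of the degree-one Ginzburg--Landau vortex solution in the unit ball in dimensions $n\ge2$, arXiv:2609.35398.

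\bibitem{Jerrard} R.~L.~Jerrard, Lower bounds for generalized Ginzburg--Landau functionals, \emph{SIAM J. Math. Anal.} 30 (1999), 721--746.

\bibitem{KP} R.~Koll\'ar and R.~L.~Pego, Spectral stability of vortices in two-dimensional Bose--Einstein condensates via the Evans function and Krein signature, \emph{Appl. Math. Res. Express} (2012), 1--46.

\bibitem{LM} L.~Lassoued and P.~Mironescu, Ginzburg--Landau type energy with discontinuous constraint, \emph{J. Anal. Math.} 77 (1999), 1--26.

\bibitem{LS} E.~H.~Lieb and R.~Seiringer, Derivation of the Gross--Pitaevskii equation for rotating Bose gases, \emph{Comm. Math. Phys.} 264 (2006), 505--537.

\bibitem{MCWD} K.~W.~Madison, F.~Chevy, W.~Wohlleben and J.~Dalibard, Vortex formation in a stirred Bose--Einstein condensate, \emph{Phys. Rev. Lett.} 84 (2000), 806--809.

\bibitem{Mir95} P.~Mironescu, On the stability of radial solutions of the Ginzburg--Landau equation, \emph{J. Funct. Anal.} 130 (1995), 334--344.

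\bibitem{Mir96} P.~Mironescu, Les minimiseurs locaux pour l'\'equation de Ginzburg--Landau sont \`a sym\'etrie radiale, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 323 (1996), 593--598.

\bibitem{Murakami} K.~Murakami, Uniqueness and axial symmetry of degree-one minimizers for the magnetic Ginzburg--Landau energy, arXiv:2612.37158.

\bibitem{PR} F.~Pacard and T.~Rivi\`ere, \emph{Linear and Nonlinear Aspects of Vortices}, Birkh\"auser, Boston, 2000.

\bibitem{SandierLower} E.~Sandier, Lower bounds for the energy of unit vector fields and applications, \emph{J. Funct. Anal.} 152 (1998), 379--403.

\bibitem{SandierLocal} E.~Sandier, Locally minimising solutions of $-\Delta u=u(1-|u|^2)$ in $\R^2$, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 128 (1998), 349--358.

\bibitem{Seiringer} R.~Seiringer, Gross--Pitaevskii theory of the rotating Bose gas, \emph{Comm. Math. Phys.} 229 (2002), 491--509.

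\bibitem{Serfaty} S.~Serfaty, On a model of rotating superfluids, \emph{ESAIM Control Optim. Calc. Var.} 6 (2001), 201--238.

\end{thebibliography}

\end{document}
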